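\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\cf}[1]{\check{\mathfrak{#1}}}
\newcommand{\cO}{\check{\mathcal O}}
\newcommand{\cB}{\check{\mathcal B}}
\newcommand{\ce}{\check e}
\newcommand{\cl}{\overline}
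\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Quantization of admissible orbit data with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Yu attached a Harish-Chandra module to each admissible vector bundle on a nilpotent $K$-orbit, and proved that it is nonzero if the boundary of the orbit has codimension at least three. For linear real reductive groups we determine when this module is nonzero, with no assumption on the boundary. The answer is a condition on stabilizers, which says that the bundle is birationally induced from a quantizable bundle on a birationally rigid orbit. The main step is to show that every irreducible module annihilated by the unipotent ideal of a nilpotent orbit occurs in a module induced from the birationally rigid case.
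\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Let $G_\R$ be a real reductive group, with complexified Cartan decomposition $\f g=\f k\oplus\f p$. In Vogan's version of the orbit method \cite{V91}, the classical objects are the \emph{admissible orbit data} $(x,\chi)$. Here $x\in\f p$ is nilpotent, and $\chi$ is an irreducible representation of $K^x$ whose differential is half that of the character $\omega_x=\det(\f k/\f k^x)^*$. Such a datum defines a vector bundle $E$ on the Lagrangian subvariety $\OO_{\f p}=K\cdot x$ of $\OO=G\cdot x$.

Leung and Yu \cite{LeY} deform $E$ to a module over the even quantization of $\OO$ and take global sections. The result is a Harish-Chandra module $\M(x,\chi)$, annihilated by the unipotent ideal $I(\OO)$. The construction applies to every datum, but it may give zero. Their main theorem states that $\M(x,\chi)$ has associated variety $\cl\OO_{\f p}$ when $\codim(\partial\OO_{\f p},\cl\OO_{\f p})\geq3$. They left codimensions one and two open.

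Much has been learned since. Losev and Yu \cite{LoY} proved that for linear groups every admissible datum is quantized if $\codim(\partial\OO,\cl\OO)\geq4$. They also treated the six rigid orbits that violate this inequality. Davis and Mason-Brown \cite{DM} proved that an irreducible module annihilated by $I(\OO)$, whose associated variety is an orbit closure with boundary of codimension at least two, is unitary and has the $K$-types predicted by Vogan. Yu \cite{Yu} allowed boundaries of codimension one for the duals of quasi-distinguished orbits, and matched the admissible data with the special unipotent representations. The irreducible modules classified in \cite{LoY,Yu} under these hypotheses have irreducible associated varieties. Complex groups are treated completely in \cite{Lo18,LMM}, and special unipotent representations of classical groups in \cite{BMSZ}.

For a general orbit, an irreducible module can join several $K$-orbits along their common boundary, and the local systems on these orbits must fit together. Some admissible data then survive quantization and others do not. In this paper we determine which ones survive, for all nilpotent orbits of all linear groups.

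\subsection{Summary of method}

Let $G_\R$ be the group of real points of a connected reductive group $G$, with Cartan involution $\theta$ and $K=G^\theta$. Fix a normal triple $\{h,x,y\}$ and let $R$ be its centralizer in $K$. An irreducible representation of $K^x$ is determined by its restriction to $R$. Birational induction is recalled in \S\,\ref{ss:bir}.

\begin{definition}\label{def:red}
A \emph{rigid reduction} of $x$ is a pair $(z,\f q)$ of the following kind.
\begin{enumerate}
\item The element $z\in x+\f p^y$ has Jordan decomposition $z=\nu+x'$, where $\nu$ is $K$-conjugate into $\f p_\R$. The orbit $\OO$ is birationally induced from the orbit $\OO_M$ of $x'$ under $M=G^\nu$.
\item The parabolic subalgebra $\f q=\f l\oplus\f u$ of $\f m$ and its Levi factor $\f l$ are $\theta$-stable, and $x'\in x''+\f u$ with $x''\in\f l$. The orbit $\OO_L=L\cdot x''$ is birationally rigid, and $\OO_M$ is birationally induced from it.
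\end{enumerate}
\end{definition}

The pair $(L,\OO_L)$ depends only on $\OO$, up to $G$-conjugacy. We will see that birationality forces $R\subset K^z\subset K\cap Q$. Projecting from $Q$ to $L$, we get a homomorphism
\[ j:R\longrightarrow H:=(K\cap L)^{x''}. \]
The group $H$ carries the character
\[ \varpi=\omega_{x''}\otimes\det(\f u\cap\f k)\otimes\det(\f u\cap\f p)^{-1}, \]
where $\omega_{x''}$ is formed in $L$.

\begin{theorem}\label{thm:main}
Let $(x,\chi)$ be any admissible orbit datum. Suppose that no simple factor of $\OO_L$ is one of the six exceptional orbits \eqref{eq:six}; this is automatic for classical $\f g$. Then $\M(x,\chi)\neq0$ if and only if $x$ has a rigid reduction for which $\varpi|_{H^\circ}$ is the square of a character $\delta$ and
\begin{equation}\label{eq:crit}
\chi(r)=\delta(j(r))\cdot\mathrm{Id}\qquad\text{for all } r\in j^{-1}(H^\circ).
\end{equation}
In that case $\cl\OO_{\f p}$ is an irreducible component of the associated variety of $\M(x,\chi)$.
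\end{theorem}

Theorem \ref{thm:general} covers the six orbits as well, by reducing the question to the classification in \cite[Appendix A]{LoY}. The hypothesis of linearity cannot be dropped (Example \ref{ex:sl3}).

The condition is shown to be sufficient by computing the isotropy representations of induced modules. Its necessity comes from the following theorem.

\begin{theorem}\label{thm:exh}
Let $\pi$ be an irreducible $(\f g,K)$-module annihilated by $I(\OO)$. Then $\pi$ is a composition factor of a module
\[ \Ind_M^G\LL_s(Z), \]
obtained by cohomological induction from $L$ to $M$ followed by real parabolic induction. Here $(L,\OO_L)$ is a $\theta$-stable conjugate of the birationally rigid pair that birationally induces $\OO$, and $Z$ is an irreducible module such that $Z\otimes\C_{\rho(\f u)}$ is annihilated by $I(\OO_L)$.
\end{theorem}

The corresponding statement for complex groups is in \cite{LMM}, and the theorem is in line with the description of the unitary dual conjectured in \cite[\S\,1.2]{DM}. A related reduction of Arthur packets to unipotent ones is proved in \cite{AIMV}. The introduction of \cite{Yu} reports an expected further reduction, due to Adams, to distinguished dual orbits. Our ideals need not be special unipotent. Moreover, we need the induction to be birational and to end at a birationally rigid orbit, since this is what makes \eqref{eq:crit} exact.

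The proof uses Vogan's character multiplicity duality \cite{V82}, and this is where linearity matters. We show that $L$ corresponds on the dual side to a minimal Levi subgroup that contains a certain Richardson element and preserves the order of Lusztig's canonical quotient. Such a subgroup is canonical enough to be chosen stable under the dual Cartan involution. We then restrict characteristic cycles to its flag variety. The idea of localizing characteristic cycles on the dual side is taken from \cite[Ch.~25]{ABV}, and our computation with bimodules follows \cite{BV85}.

\subsection{Outline}

In \S\,\ref{sec:pre} we express the nonvanishing of $\M(x,\chi)$ through isotropy representations, and in \S\,\ref{sec:ind} we compute these for induced modules. In \S\,\ref{sec:dual} we describe birational rigidity on the dual side. Theorem \ref{thm:exh} is proved in \S\,\ref{sec:exh}. Theorem \ref{thm:main} and examples are in \S\,\ref{sec:main}.

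\begin{notation}
We identify $\f g$ with $\f g^*$, and write $K_L=K\cap L$. The half sum of the weights of $\f u$ is $\rho(\f u)$. Harish-Chandra modules have finite length, and $\AV$ denotes the associated variety.
\end{notation}

\section{Preliminaries on orbit method}\label{sec:pre}

\subsection{Birational induction and unipotent ideals}\label{ss:bir}

Let $P=MN$ be a parabolic subgroup and $\OO_M$ a nilpotent orbit in $\f m$. The map
\begin{equation}\label{eq:mu}
G\times_P(\cl\OO_M+\f n)\longrightarrow\f g
\end{equation}
is proper and semismall, and its image is the closure of the induced orbit $\OO$. Its degree is independent of $P$ and is multiplicative under induction in stages. The induction is \emph{birational} if the degree is one; then \eqref{eq:mu} is an isomorphism over $\OO$. An orbit is \emph{birationally rigid} if it is not birationally induced from a proper Levi subgroup.

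Let $\A$ be the filtered quantization of $\C[\OO]$ used in \cite{LeY}, namely the one with period zero. Its microlocalization to $\OO$ is the even quantization. Let $I(\OO)$ be the kernel of $U(\f g)\to\A$, and let $\gamma(\OO)$ be its infinitesimal character. We use the following results.

\begin{enumerate}[(U1)]
\item Each $\OO$ is birationally induced from a birationally rigid pair $(L,\OO_L)$, unique up to conjugacy. The singular locus of $\Spec\C[\OO_L]$ has codimension at least four \cite[\S\,4]{Lo16}.
\item The ideal $I(\OO)$ is maximal, and $\A=U(\f g)/I(\OO)$ has multiplicity one along $\OO$. If $\OO$ is birationally induced from $\OO_M$, then $\gamma(\OO)=\gamma(\OO_M)$ \cite{LMM,MM}.
\item Let $G$ be adjoint. Let $\Gamma_\OO$ be the Galois group of the largest connected equivariant cover of $\OO$ that is \'etale over the symplectic leaves of $\Spec\C[\OO]$ of codimension at most two. The simple Harish-Chandra $\A$-bimodules correspond to the irreducible representations of $\Gamma_\OO$, with multiplicity equal to dimension \cite{Lo18}, \cite[Ch.~6]{LMM}.
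\item A birationally rigid orbit in a simple Lie algebra has boundary of codimension at least four, except for
\begin{equation}\label{eq:six}
\tilde A_1\subset G_2,\quad \tilde A_2+A_1\subset F_4,\quad (A_3+A_1)'\subset E_7,\quad A_3+A_1,\ A_5+A_1,\ D_5(a_1)+A_2\subset E_8;
\end{equation}
see \cite{Lo15}.
\end{enumerate}

\begin{lemma}\label{lem:galois}
For $(L,\OO_L)$ as in \textup{(U1)}, we have $|\Gamma_\OO|\leq|\Gamma_{\OO_L}|$.
\end{lemma}

\begin{proof}
Take $G$ adjoint and a parabolic $P=LN$. Put $X_L=\Spec\C[\OO_L]$. Pull the cover back to the smooth variety $G\times_P(X_L^{reg}\times\f n)$. By semismallness it is \'etale outside codimension two, so by purity it is \'etale everywhere. It therefore comes from a connected $L$-equivariant \'etale cover of $X_L^{reg}$ of the same degree. The center of $L$ is connected and acts trivially on this cover. Since $X_L$ has no leaves of codimension two, the degree is at most $|\Gamma_{\OO_L}|$.
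\end{proof}

\subsection{Isotropy representations}

Let $\pi$ be a Harish-Chandra module with $\AV(\pi)\subset\cl\OO$, and let $x\in\OO\cap\f p$. Filter $\gr\pi$ so that the subquotients are vector bundles on $K\cdot x$ near $x$, and add their fibers at $x$. This gives the \emph{isotropy representation} $\chi(x,\pi)$, a nonnegative class in the Grothendieck group of $K^x$. It is additive in $\pi$. If $I(\OO)\pi=0$, its constituents are admissible \cite[Thms.~2.13, 8.7]{V91}. We call $(x,\chi)$ \emph{quantizable} if $\chi$ occurs in $\chi(x,\pi)$ for some $\pi$ annihilated by $I(\OO)$.

\begin{theorem}[{\cite[\S\,1.3]{LoY}}]\label{thm:LY}
Suppose that $G$ is semisimple and simply connected, and that $\codim(\partial\OO,\cl\OO)\geq4$. Then every admissible datum in $\OO\cap\f p$ is quantizable.
\end{theorem}

\begin{lemma}\label{lem:max}
Let $\pi$ have infinitesimal character $\gamma(\OO)$ and satisfy $\AV(\pi)\subset\cl\OO$. Then each composition factor of $\pi$ is annihilated by $I(\OO)$, and its associated variety meets $\OO$.
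\end{lemma}

\begin{proof}
The annihilator $J$ of a composition factor lies in $I(\OO)$. The associated variety of the factor meets the dense orbit in the associated variety of $J$ \cite[Thm.~8.4]{V91}. So that orbit is $\OO$. A proper inclusion of primitive ideals lowers the Gelfand--Kirillov dimension, hence $J=I(\OO)$.
\end{proof}

\subsection{The quantization of an admissible datum}

Let $\mathcal E_\hbar$ be the graded Hamiltonian quantization of $E$ constructed in \cite[\S\,7.2]{LeY}. We define $\M(x,\chi)$ by taking the $K\times\C^\times$-finite vectors in $\Gamma(\OO_{\f p},\mathcal E_\hbar)$ and setting $\hbar=1$. When the boundary has codimension at least two, $K$-finiteness follows from $\C^\times$-finiteness. The next statement is a form of the adjunction used in \cite{LoY}; we prove it for arbitrary boundary.

\begin{proposition}\label{prop:adj}
The module $\M=\M(x,\chi)$ is a Harish-Chandra module annihilated by $I(\OO)$. It is nonzero if and only if $(x,\chi)$ is quantizable, and then $\cl\OO_{\f p}$ is a component of $\AV(\M)$.
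\end{proposition}

\begin{proof}
For a $K$-type $V$, the $\C[[\hbar]]$-module $\Hom_K(V,\Gamma(\mathcal E_\hbar))$ is complete, separated and torsion free. Its reduction modulo $\hbar$ embeds in the finite-dimensional space $\Hom_K(V,\Gamma(E))$. Hence it has a finite homogeneous basis. So $\M$ is admissible, and it has an exhaustive separated filtration with $\gr\M\subset\Gamma(E)$. Being an $\A$-module, it has finite length.

Suppose $\M\neq0$. Shift a good filtration $F$ of $\M$ as far as possible while keeping it inside the filtration just described. We get a nonzero $(S\f g,K)$-map $\gr^F\M\to\Gamma(E)$. Thus $\chi$ occurs in $\chi(x,\M)$. Since $\OO_{\f p}$ is open in $\cl\OO\cap\f p$, its closure is a component of $\AV(\M)$.

Conversely, suppose that $\chi$ occurs in $\chi(x,\pi)$ for a Harish-Chandra $\A$-module $\pi$. Choose a $K$-stable filtration of $\pi$ that is good over $\A$. The scheme $\OO\cap\f p$ is smooth, being the fixed locus of an involution. So $\gr\pi$ restricts to a vector bundle $E'$ on $\OO_{\f p}$. The microlocalization $\mathcal E'_\hbar$ of the Rees module to $\OO_{\f p}$ is a graded Hamiltonian quantization of $E'$.

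We use the formal geometry of \cite{BC} and \cite[\S\,5]{LeY}. The completed stalks of $\mathcal E'_\hbar$ and $\mathcal E_\hbar$ are sums of copies of one module over the formal Weyl algebra, whose endomorphism ring is $\C[[\hbar]]$. Localizing with respect to the two Harish-Chandra torsors gives a $K\times\C^\times$-equivariant bundle $\mathcal H$ of free $\C[[\hbar]]$-modules with a flat connection. Its fibers are the spaces of homomorphisms between the completed stalks, and its flat sections are the homomorphisms $\mathcal E'_\hbar\to\mathcal E_\hbar$. Also $\mathcal H/\hbar\mathcal H=\mathcal Hom(E',E)$.

For $\xi\in\f k$, the Lie derivative and the covariant derivative along $\xi$ differ on each fiber by the commutator with the action of $\xi$ on the stalks. That action is multiplication by $\hbar^{-1}\mu_\hbar^*(\xi)$, where $\mu_\hbar^*$ is the quantized moment map. It commutes with module maps, so the two derivatives agree. Consequently $(K^x)^\circ$ acts trivially on $\mathcal H_x$, and all $K$-invariant sections are flat. These sections form the module $\mathcal H_x^{\pi_0(K^x)}$, which surjects onto $\Hom_{K^x}(E'_x,\chi)$. The last space is nonzero, because $(K^x)^\circ$ acts on $E'_x$ by a character and so $E'_x$ is semisimple.

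We can therefore choose a nonzero homogeneous $K$-equivariant map $\mathcal E'_\hbar\to\mathcal E_\hbar$. The Rees module generates $\mathcal E'_\hbar$, so it maps nontrivially to the finite vectors in $\Gamma(\mathcal E_\hbar)$. Hence $\M\neq0$.
\end{proof}

\section{Induction of orbit data}\label{sec:ind}

The computations in this section are of a known type; compare \cite{BB,AV}. We need them for birational induction, with the action of the stabilizer included. Put $\gamma=\gamma(\OO)$.

\subsection{Cohomological induction}

Let $\f q=\f l\oplus\f u$ be a $\theta$-stable parabolic subalgebra of $\f g$, and let $s=\dim(\f u\cap\f k)$. For an $(\f l,K_L)$-module $Z$, put $V=U(\f g)\otimes_{U(\f q)}Z$. Let $\LL_i(Z)$ be the $i$-th derived Bernstein functor from $K_L$ to $K$ applied to $V$ \cite{KV}. It adds $\rho(\f u)$ to the infinitesimal character.

\begin{proposition}\label{prop:coh}
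Suppose that $\OO$ is birationally induced from $\OO_L$. Let $Z$ be a Harish-Chandra module with infinitesimal character $\gamma-\rho(\f u)$ and with $\AV(Z)\subset\cl\OO_L$. Then $\LL_i(Z)=0$ for $i\neq s$, and $\AV(\LL_sZ)\subset\cl\OO$.

For $x\in\OO\cap\f p$, we have $\chi(x,\LL_sZ)=0$ unless $K\cdot x$ meets $\OO_L+\f u$. If $x\in x''+\f u$ with $x''\in\OO_L$, then $K^x\subset K\cap Q$ and
\[ \chi(x,\LL_sZ)=\chi(x'',Z)\otimes\det(\f u\cap\f k). \]
\end{proposition}

\begin{proof}
The modules $\LL_i(Z)$ are the homology groups of the relative standard complex
\[ C_i=\bigl(\textstyle\bigwedge^i(\f k/\f k_L)\otimes\C[K]\otimes V\bigr)^{K_L}. \]
Here $X\in\f g$ acts on a function $v:K\to V$ by $(Xv)(k)=(\mathrm{Ad}(k)^{-1}X)v(k)$. A good filtration of $Z$ induces a $K\cap Q$-stable good filtration of $V$, and $\gr V$ is the pullback of $\gr Z$ along $\f q\to\f l$. Filter $C$ by giving $\f u\cap\f k$ degree zero and $\f u^-\cap\f k$ degree one.

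Then $\gr C$ is the standard complex of $\f u\cap\f k$ with coefficients in the tensor product of $\C[K]$ and the Koszul complex of $\f u^-\cap\f k$ on $\gr V$. This Koszul complex resolves the restriction $N$ of $\gr V$ to $\f q\cap\f p$. Poincar\'e duality for $\f u\cap\f k$ and Bott's description of sheaf cohomology give
\[ H_i(\gr C)=H^{s-i}\bigl(K\times_{K\cap Q}(\f q\cap\f p),\,N\otimes\det(\f u\cap\f k)\bigr). \]
The support of this sheaf is closed in $G\times_Q(\cl\OO_L+\f u)$, which is proper over $\cl\OO$ and maps isomorphically over $\OO$. So $H_i(\gr C)$ is a finitely generated $S\f g$-module. It is supported on $\cl\OO$, and on $\partial\OO$ when $i\neq s$.

The filtration of $C$ is exhaustive and bounded below. Thus $\LL_i(Z)$ has a good filtration whose associated graded module is a subquotient of $H_i(\gr C)$. Lemma \ref{lem:max} gives the vanishing. The spectral sequence degenerates over $\OO$. A point $x\in\OO$ has a unique preimage in $G\times_Q(\cl\OO_L+\f u)$, and the remaining assertions follow.
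\end{proof}

\subsection{Real parabolic induction}

Let $\nu\in\f p_\R$ and $M=G^\nu$. Suppose that $\OO$ is birationally induced from $\OO_M$. Fix $x\in\OO\cap\f p$, a normal triple $\{h,x,y\}$, and its centralizer $R$ in $K$. Put $S=x+\f g^y$. Recall that $G\times S\to\f g$ is smooth, that $S\cap\cl\OO=\{x\}$, and that $S$ has a contracting $\C^\times$-action commuting with $R$.

\begin{lemma}\label{lem:slice}
The scheme $S\cap\cl{G(\nu+\OO_M)}$ is one reduced point $z$. This point lies in $G(\nu+\OO_M)$ and is fixed by $R$.
\end{lemma}

\begin{proof}
The variety $G\times_P(\C\nu+\cl\OO_M+\f n)$ is flat over $\C$ and proper over $\f g\times\C$. Its fiber over $1$ is isomorphic to $\cl{G(\nu+\OO_M)}$. The preimage of $S\times\C$ is flat over $\C$ by transversality, and its fiber over $0$ is a reduced point by birationality. The contracting action shows that this preimage is finite of degree one over $\C$. This proves the first claim, and the unique point is fixed by $R$. It lies in the open orbit, because every orbit meeting $S$ has dimension at least $\dim\OO$.
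\end{proof}

Write $\Ind_M^G$ for normalized induction from a real parabolic subgroup with Levi factor $M_\R$.

\begin{proposition}\label{prop:real}
Let $Z$ be a Harish-Chandra $(\f m,K_M)$-module with $\AV(Z)\subset\cl\OO_M$, and put $\pi=\Ind_M^GZ$. Then $\AV(\pi)\subset\cl\OO$. We have $\chi(x,\pi)=0$ unless $z=k(\nu+x')$ for some $k\in K$ and $x'\in\OO_M\cap\f p$. In that case $\chi(x,\pi)|_R$ is the pullback of $\chi(x',Z)$ along $R\subset K^z\cong K_M^{x'}$.
\end{proposition}

\begin{proof}
Choose a $K_M$-equivariant coherent sheaf on the reduced variety $Y=\cl\OO_M\cap\f p$ with the same class as $\gr Z$. Induce it to $K\times_{K_M}Y$, which embeds in $\f p$ as the closed set $K(\nu+Y)$. Its sections form a finitely generated $(\C[\f p],K)$-module $F$ with the same $K$-multiplicities as $\pi$. Choose a $K$-stable good filtration of $F$. The family in the preceding proof shows that $\gr F$ is supported on $\cl\OO\cap\f p$.

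By \cite{AV}, the $K$-multiplicities of an equivariant coherent sheaf on the nilpotent cone of $\f p$ determine its class in equivariant K-theory. That class determines its support and its isotropy representations at the open orbits. So we may compute these for $\pi$ from $\gr F$.

Restrict the Rees module of $F$ from $\f p\times\C$ to $(x+\f p^y)\times\C$. The restriction is flat over $\C$, since $K\times(x+\f p^y)\to\f p$ is smooth. Its fiber over $0$ is finite-dimensional and represents $\chi(x,\pi)|_R$. By the contracting action it is free of finite rank over the coordinate ring of $\C$. Its fibers over $0$ and $1$ are therefore isomorphic representations of $R$. By Lemma \ref{lem:slice}, the fiber over $1$ is the fiber of $F$ at $z$.
\end{proof}

Lemma \ref{lem:slice} and Proposition \ref{prop:coh} also justify the definition of $j$ in the introduction.

\section{The dual nilpotent orbit}\label{sec:dual}

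This section concerns only the complex group.

\subsection{Families}\label{ss:fam}

Fix a maximal torus $T$ with root system $\Delta$, and let $\gamma\in\f t^*$. Let $\Delta_\gamma$ be the integral root system, $W$ its Weyl group, and $W_0$ the stabilizer of $\gamma$. Let $I_\gamma$ be the maximal ideal with infinitesimal character $\gamma$, and $\cl\OO_\gamma$ its associated variety.

Let $\check G\supset\check T$ be the adjoint group whose roots are the integral coroots. The coroots that are nonnegative on $\gamma$ define a parabolic subgroup $\check P$, with nilradical $\cf n$ and Richardson orbit $\cO$. We normalize the Springer correspondence $\Spr$ so that the zero orbit gives $\sgn$. Put
\[ \check\tau=\Spr(\cO,1),\qquad \sigma=\check\tau\otimes\sgn. \]
Let $\bc$ be the family of $\sigma$, and $\tau$ its special member. Then $\sigma=\tau$, unless one of the three exceptional families in $E_7$ and $E_8$ is involved. For such a family, both members of $\bc\otimes\sgn$ are attached to $\cO$ by the Springer correspondence.

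For a Levi subgroup $M\supset T$, the same objects carry a subscript $M$, and $\check M\subset\check G$ is the Levi subgroup with the integral coroots of $M$. We use Lusztig's invariants $a(E)$ and $f_E$, his canonical quotient $\bar A$, and the following facts \cite{Lu84,BV85}.

\begin{enumerate}[(F1)]
\item The Goldie rank representation of $I_\gamma$ is $\tau$, and $a(\bc)=\frac12(|\Delta|-\dim\OO_\gamma)$. Each constituent of $\C[W\gamma]$ belongs to $\bc$ or has smaller $a$-value. Each of $\sigma$ and $\tau$ occurs once.
\item For $E\in\bc$ we have $f_E\leq f_\sigma=f_\tau=|\bar A(\cO)|$. Let $E_1$ be an irreducible representation of a parabolic subgroup of $W$. The constituents of $\Ind E_1$ have $a$-value at least $a(E_1)$. Those with equality form the truncated induction $J(E_1)$. They lie in one family, and include its special member if $E_1$ is special. Moreover
\begin{equation}\label{eq:f}
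\sum_E\frac{[J(E_1):E]}{f_E}=\frac1{f_{E_1}}.
\end{equation}
This is the leading term of the induction formula for generic degrees.
\item Let $\ce$ be a nilpotent element in a Levi subalgebra $\cf m$. Put $A=\pi_0(\check G^{\ce})$ and $A_M=\pi_0(\check M^{\ce})\subset A$. Then $\Spr(\ce,\varrho)$ occurs in $\Ind\Spr_M(\ce,1)$ with multiplicity $\dim\varrho^{A_M}$, and the other constituents are attached to strictly larger orbits. This follows from the induction theorem for the cohomology of Springer fibers, in its $A_M$-equivariant form \cite{Ka}. Moreover, $\Spr(\ce,1)\otimes\sgn$ occurs in $J(\Spr_M(\ce,1)\otimes\sgn)$, because duality of orbits takes saturation to induction \cite[Appendix]{BV85}.
\item No member of $\bc\otimes\sgn$ is attached to an orbit strictly larger than $\cO$ \cite{Lu92}.
\end{enumerate}

\begin{lemma}\label{lem:once}
Let $(E_1,E)$ be $(\sigma_M,\sigma)$ or $(\tau_M,\tau)$, and suppose that $J(E_1)=E$. Then $E_1$ occurs exactly once in the $W_M$-module $\C[W\gamma]$. This copy lies in $\C[W_M\gamma]$ and in the copy of $E$. The basis vector $[\gamma]$ has nonzero projection to it.
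\end{lemma}

\begin{proof}
By (F1) and (F2), the only common constituent of $\Ind E_1$ and $\C[W\gamma]$ is $E$, and it occurs once in each. Now apply Frobenius reciprocity. For the last assertions, note that $E_1$ occurs in $\C[W_M\gamma]$, which is generated by $[\gamma]$.
\end{proof}

\subsection{Smooth Levi subgroups}

Let $\ce\in\cf n\cap\cO$, and let $\check M$ be any Levi subgroup with $\ce\in\cf m$. The connected center of $\check M$ lies in $(\check G^{\ce})^\circ\subset\check P$. Taking its invariants in the equality $[\operatorname{Lie}\check P,\ce]=\cf n$, we see that $\ce$ is a Richardson element for $\check P\cap\check M$. In particular $\cO_M=\check M\ce$ is special.

By (F3) and \eqref{eq:f}, we have $|\bar A(\cO_M)|\leq|\bar A(\cO)|$, with equality if and only if $J(\sigma_M)=\sigma$. In the case of equality we call $\check M$ \emph{smooth}. Then also $J(\tau_M)=\tau$, by (F2).

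\begin{proposition}\label{prop:canon}
The minimal smooth Levi subgroups are conjugate under $(\check G^{\ce})^\circ$. An involution $\check\theta$ of $\cf g$ with $\check\theta\ce=-\ce$ preserves one of them.
\end{proposition}

\begin{proof}
Let $\check C$ be the centralizer of an $\f{sl}_2$-triple through $\ce$, and fix a Borel subalgebra $\f b$ of $\cf c$ with a Cartan subalgebra $\f s$. After conjugation by $(\check G^{\ce})^\circ$, the center of any Levi subalgebra containing $\ce$ is a subspace $\f z\subset\f s$ spanned by dominant elements. We claim that exactly one minimal smooth Levi subalgebra has such a center. This proves conjugacy. It also proves the second assertion, since the triple can be chosen normal and the pair $(\f b,\f s)$ can be chosen $\check\theta$-stable.

For the claim we may assume that $\cf g$ is simple. If $\bar A(\cO)=1$, then every Levi subgroup containing $\ce$ is smooth, and $\f z=\f s$. This includes type $A$. Assume from now on that $\bar A(\cO)\neq1$.

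Suppose that $\cf g$ has type $B$, $C$ or $D$. A part $k$ of the partition of $\cO$ is \emph{markable} if
\begin{itemize}
\item $k$ is odd in types $B,D$ and even in type $C$, and
\item the number of parts that are at least $k$ is odd in type $B$ and even in types $C,D$.
\end{itemize}
Let $m$ be the number of distinct markable parts. Then $|\bar A|=2^m$ in type $C$, and $|\bar A|=2^{\max(m-1,0)}$ in types $B,D$ \cite[\S\,5]{So}.

Passing to a Levi subgroup moves pairs of equal parts into general linear factors. This does not change the parities above. So the Levi subgroup is smooth exactly when every markable part still occurs in its classical factor. In a minimal one, as many pairs as possible are moved, and each general linear factor contains one Jordan block. Write $\cf c=\bigoplus_k\cf c_k$, where $\cf c_k$ acts on the multiplicity space of the part $k$. Then $\f z=\bigoplus_k\f z_k$, and $\f z_k$ is the whole Cartan subalgebra of $\cf c_k$ unless $k$ is markable of even multiplicity. In that case $\cf c_k=\f{so}_{2n}$, and $\f z_k$ is a coordinate hyperplane. Exactly one coordinate hyperplane is spanned by dominant elements.

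Suppose finally that $\cf g$ is exceptional. There is nothing to prove if $\ce$ is distinguished. Otherwise $\bar A(\cO)=A$, because the only special orbit with $1\neq\bar A\neq A$ is the distinguished orbit $E_8(b_6)$ \cite[Ch.~13]{Lu84}. Since $\bar A(\cO_M)$ is a quotient of $A_M$, smoothness implies $A_M=A$. Conversely, $A_M=A$ implies $J(\sigma_M)=\sigma$ by (F3) and (F4).

Let $N$ be the normalizer of $(\f b,\f s)$ in $\check C$. If the centralizer of $\f z$ meets a component of $\check C$, it meets that component in an element of $N$. Indeed, one can adjust such an element to preserve the Borel pair of the centralizer, and it fixes a generic dominant element of $\f z$. So $A_M=A$ if and only if $\f z\subset\f s^N$. The space $\f s^N$ is spanned by dominant elements, and its centralizer is the required Levi subgroup.
\end{proof}

\subsection{Birational induction and smooth Levi subgroups}

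In this subsection $G$ is adjoint. Let $m(B)$ be the multiplicity along $\OO_\gamma$ of a Harish-Chandra bimodule $B$ over $B_1=U(\f g)/I_\gamma$. For $\mu\in W\gamma$, let $X(\gamma,\mu)$ be the class of the principal series bimodule with parameters $(\gamma,\mu)$. It depends only on $W_0\mu$. Let $\phi_\tau$ be the $W_0$-invariant function on $W\gamma$ that lies in the copy of $\tau$ and has $\phi_\tau(\gamma)=1$. Put
\[ \eta=\sum_{\mu\in W\gamma}\phi_\tau(\mu)X(\gamma,\mu). \]
The following is a version of the character formula of \cite{BV85}.

\begin{lemma}\label{lem:eta}
With sums over the simple Harish-Chandra $B_1$-bimodules,
\[ \eta=\sum_B\frac{m(B)}{m(B_1)}[B],\qquad \sum_B\Bigl(\frac{m(B)}{m(B_1)}\Bigr)^2=f_\tau. \]
\end{lemma}

\begin{proof}
Choose a positive system making $\gamma$ dominant. Consider the projective endofunctors at $\gamma$ that come from $G$-modules. By \cite{BG}, their complexified Grothendieck ring is $\operatorname{End}_W\C[W\gamma]$. The indecomposable ones $F_w$ are indexed by the longest elements $w$ of the $W_0$-double cosets. By the Kazhdan--Lusztig theorem, $F_w$ corresponds to $C'_w/|W_0|$. The identity functor is $F_{w_0}$, where $w_0$ is the longest element of $W_0$.

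Let $U_\gamma$ be the central reduction of $U(\f g)$. Then $F_wU_\gamma$ is the projective cover of a simple bimodule $B_w$, and $B_{w_0}=B_1$. By adjunction, $[F_wB_1:B_u]$ is the multiplicity of the identity functor in $F_{u^{-1}}F_w$.

Let $\Sigma$ be the set of indices in the two-sided cell of $w_0$. It is the intersection of the left cell of $w_0$ with its inverse. The remaining $F_w$ span an ideal. In the Hecke algebra, the structure constants of the $C'_w$ under consideration are divisible by the normalized Poincar\'e polynomial of $W_0$. Its degree $\ell(w_0)$ is the $a$-value of the cell. So within the cell the quotients are constants, and they equal Lusztig's leading coefficients. Hence the quotient ring is the asymptotic ring with basis $(t_w)_{w\in\Sigma}$, and $F_w$ maps to $t_w$.

By \cite{Lu87}, the coefficient of the unit in $t_{u^{-1}}t_w$ is $\delta_{uw}$. Thus $F_wB_1=B_w$ for $w\in\Sigma$, and $F_wB_1=0$ otherwise. It follows that the $B_w$ with $w\in\Sigma$ are all the simple $B_1$-bimodules. Let $\tau(F_w)$ be the scalar by which $F_w$ acts on $\tau^{W_0}$. It is zero for $w\notin\Sigma$, and Lusztig's orthogonality relations give $\sum_w\tau(F_w)^2=f_\tau$.

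The multiplicities in a coherent family through $B_1$ form a polynomial in the Goldie rank representation \cite{Jo}. Therefore $m(F_wB_1)=\tau(F_w)m(B_1)$. Finally, $[X(\gamma,\mu):B_w]$ is the coefficient of $[\mu]$ in $F_w[\gamma]$ \cite{BG}. So $[\eta:B_w]=\tau(F_w)$.
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that $m(B_1)=1$. Let $M\supset T$ be a Levi subgroup such that $\cf m$ meets $\cf n\cap\cO$ and $\check M$ is smooth. Then $\OO_\gamma$ is birationally induced from $M$.
\end{lemma}

\begin{proof}
Extend $\phi_{\tau_M}$ by zero to $W\gamma$. By Lemma \ref{lem:once} it lies in the copy of $\tau$. Its $W_0$-average has value one at $\gamma$, and so equals $\phi_\tau$. Induction in stages gives $\Ind\eta_M=\eta$. By Lemma \ref{lem:eta}, both $\eta_M$ and $\eta$ are positive combinations of simple bimodules. Hence $\OO_\gamma$ is induced from $\OO_{M,\gamma}$. Induction multiplies multiplicities by the degree $d$ of \eqref{eq:mu}, so
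\[ f_\tau=d\,f_{\tau_M}\,m\bigl(U(\f m)/I_{M,\gamma}\bigr). \]
Since $f_\tau=f_{\tau_M}$, we get $d=1$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\OO$ be birationally induced from the birationally rigid pair $(L,\OO_L)$. Take $T\subset L$, and let $\gamma\in\f t^*$ represent $\gamma(\OO_L)$. Then $\cf l$ contains an element $\ce\in\cf n\cap\cO$, and $\check L$ is a minimal smooth Levi subgroup. Moreover, the integral roots of $L$ have the same span as all the roots of $L$.
\end{proposition}

\begin{proof}
By (U2), we have $I_\gamma=I(\OO)$ and $I_{L,\gamma}=I(\OO_L)$. Induction preserves the codimension of an orbit, so $a(\sigma_L)=a(\bc)$. The representation $\Ind\sigma_L$ has a constituent in common with $\C[W\gamma]$, because $\sigma_L\subset\C[W_L\gamma]$. By (F1) and (F2), all constituents of $J(\sigma_L)$ lie in $\bc$. By Lemmas \ref{lem:eta} and \ref{lem:galois} and by (U3),
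\[ f_\sigma=|\Gamma_\OO|\leq|\Gamma_{\OO_L}|=f_{\sigma_L}. \]
Now (F2) shows that $J(\sigma_L)$ is irreducible and that $f_\sigma=f_{\sigma_L}$.

Let $\ce$ be a Richardson element of $\cf n\cap\cf l$. By (F3), $J(\sigma_L)=\Spr(\ce,1)\otimes\sgn$. We check that $\ce\in\cO$ in each simple factor of $\cf g$. If $\bc$ is exceptional, both members of $\bc\otimes\sgn$ are attached to $\cO$, and we are done. Otherwise $\bc_L$ has no exceptional factor, since the exceptional family of $E_7$ induces to an exceptional family of $E_8$. Then $\sigma_L$ is special, so $J(\sigma_L)=\tau=\sigma$. Thus $\ce\in\cO$, and $\check L$ is smooth.

Let $\check M\subset\check L$ be smooth. Its connected center lies in $\check P\cap\check L$. Conjugating $\check M$ and $\ce$ by this group, we may assume that $\check M\supset\check T$. Let $M\subset L$ be the Levi subgroup whose coroots are those in the span of the roots of $\check M$. By Lemma \ref{lem:converse}, applied in $L$, the orbit $\OO_L$ is birationally induced from $M$. So $M=L$. This proves minimality, and the case $\check M=\check L$ proves the last assertion.
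\end{proof}

\section{Exhaustion by induced modules}\label{sec:exh}

We keep the notation of Proposition \ref{prop:rigid}, and fix an irreducible module $\pi$ annihilated by $I(\OO)$.

\subsection{Coherent families and duality}\label{ss:duality}

Let $\mathcal G$ be the complex vector space of coherent families of virtual $(\f g,K)$-modules on $\gamma+X^*(T)$ \cite[Ch.~7]{V81}. The group $W$ acts on it. Choose a positive system in $\Delta_\gamma$ and a regular dominant point $\mu_0$. Evaluation at $\mu_0$ identifies $\mathcal G$ with the Grothendieck group at that infinitesimal character. In particular, $\mathcal G$ has a basis of standard families $X(p)$. A parameter $p$ identifies $T$ with a $\theta$-stable real Cartan subgroup, and so defines an involution $\theta_p$ of $\Delta$.

Define a functional on $\mathcal G$ by $c_\pi(\Phi)=[\Phi(\gamma):\pi]$, and let $\mathcal U$ be the $W$-module it generates. This is a quotient of $\C[W\gamma]$. Up to the action of $W$, the functional $c_\pi$ belongs to the basis dual to the irreducible families.

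We recall the duality theorem of \cite{V82}; see also \cite[Thm.~1.24]{ABV}. To the block of $\pi$ it attaches an involution $\check\theta$ of $\cf g$. Let $\check K=(\check G^{\check\theta})^\circ$. The dual space of the block is identified with a Grothendieck group of equivariant perverse sheaves on the flag variety $\cB$ of $\check G$, constructible for the $\check K$-orbits. The identification has the following properties.

\begin{enumerate}[(V1)]
\item It is $W$-equivariant after twisting by $\sgn$. On stalkwise Euler characteristics, a simple reflection acts by $\varphi\mapsto\varphi-q^*q_*\varphi$, where $q$ is the corresponding $\mathbb P^1$-fibration.
\item The functional dual to $X(p)$ is, up to sign, a local system extended by zero from a union of $\check K$-orbits. On these orbits $\check\theta$ induces the involution $-\theta_p$ of the abstract root system.
\item The module $\check{\mathcal U}=\mathcal U\otimes\sgn$ is generated by a simple perverse sheaf $\mathcal P$. The moment map image of $\CC(\mathcal P)$ lies in $\cl{\cO}$ and meets $\cO$.
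\end{enumerate}
The last assertion holds because $\pi$ has maximal annihilator and duality takes the family of a cell to its twist by $\sgn$ \cite[\S\,14]{V82}, \cite{BV83}. The involution $\check\theta$ and the sheaf $\mathcal P$ do not depend on the positive system. That choice only identifies $W$ with the abstract Weyl group and $\mathcal G$ with the Grothendieck group.

Conjugate $\check\theta$ so that $\ce$ lies in the moment map image of $\CC(\mathcal P)$. By Propositions \ref{prop:canon} and \ref{prop:rigid}, a further conjugation by $(\check G^{\ce})^\circ$ makes $\check L$ stable under $\check\theta$.

\subsection{Restriction of characteristic cycles}

Let $\check M$ be a $\check\theta$-stable Levi subgroup with $\ce\in\cf m$, and put $\check K_M=(\check K\cap\check M)^\circ$. Let $\varphi$ be a $\check K_M$-invariant constructible function on its flag variety $\cB^M$. Its characteristic cycle lies in the conormal variety
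\[ \Lambda_M=\{(\f b,\xi):\ \xi\in\f b\text{ nilpotent},\ \check\theta\xi=-\xi\}. \]
We normalize cycles so that perverse sheaves have nonnegative multiplicities. The orbit $\check K_M\ce$ is open in the $(-1)$-eigenspace of $\check\theta$ intersected with $\cl{\cO}\cap\cf m$.

The map $\CC$ is $W_M$-equivariant, and $W_M$ preserves the space of cycles lying over $\cl{\cO}\cap\cf m$. On this space, taking the multiplicities over $\check K_M\ce$ gives a $W_M$-map to the top homology of the Springer fiber $\cB^M_{\ce}$ \cite{Ta,Ro}. Call $\varphi$ \emph{balanced} if its cycle lies over $\cl{\cO}\cap\cf m$ and has the same nonzero multiplicity on every component over $\check K_M\ce$. The sum of all components of $\cB^M_{\ce}$ is invariant under the component group, so it generates $\check\tau_M$. A balanced function therefore generates a module with quotient $\check\tau_M$.

\begin{lemma}\label{lem:restrict}
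Let $\check Q=\check M\check U$ be a parabolic subgroup such that $\check\theta\check Q$ is either equal or opposite to $\check Q$. Identify $\cB^M$ with the set of Borel subgroups of $\check Q$. Then the restriction of a balanced function on $\cB$ to $\cB^M$ is balanced.
\end{lemma}

\begin{proof}
Suppose first that $\check\theta\check Q$ is opposite to $\check Q$. Then $\check K\times_{\check K\cap\check M}\cB^M$ is open in $\cB$. The conormal variety over it is $\check K\times_{\check K\cap\check M}\Lambda_M$, compatibly with the moment maps. An invariant function is locally a pullback from $\cB^M$. So restriction preserves multiplicities, up to one common sign.

Now suppose that $\check Q$ is $\check\theta$-stable. It is defined by a one-parameter subgroup of $\check K$ that is central in $\check M$. The variety $\cB^M$ is a component of the fixed locus, and all weights on its normal bundle are negative. Regard $(\f b,\xi)\in T^*\cB^M$ as a fixed covector on $\cB$. Choose local coordinates $(v,n)$ centered at $\f b$, in which $\cB^M$ is $\{n=0\}$ and the unit circle acts unitarily on $n$. Take a generic holomorphic function $g(v)$ with $g(0)=0$ and $dg(0)=\xi$, and put
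\[ \psi=\operatorname{Re}g(v)+|n|^2. \]
For a small ball $D$ and a much smaller $\epsilon>0$, consider the local Morse number
\begin{equation}\label{eq:morse}
\varphi(\f b)-\int_{D\cap\{\psi=-\epsilon\}}\varphi\,d\chi .
\end{equation}
The Euler integral of a circle-invariant function equals its integral over the fixed points. Hence \eqref{eq:morse} equals the Morse number of $\varphi|_{\cB^M}$ for $\operatorname{Re}g$. By the microlocal index formula \cite[\S\,9.5]{KS}, these two numbers are the local intersection numbers of the characteristic cycles with the graphs of the differentials.

If $\xi\notin\cl{\cO}$, then \eqref{eq:morse} is zero. Applying this at generic points of components, we see that $\CC(\varphi|_{\cB^M})$ lies over $\cl{\cO}\cap\cf m$.

Next take $\xi=\ce$, and let $\f b$ be a generic point of a component of $\cB^M_{\ce}$. For $u\in\check U^-$ we have $u^{-1}\ce\in\ce+\cf u^-$. It follows that
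\[ \cB_{\ce}\cap\check U^-\cB^M=(\check U^-)^{\ce}\times\cB^M_{\ce}. \]
Near $(\f b,\ce)$ the support of $\CC(\varphi)$ is $\check K\times_{\check K^{\ce}}\cB_{\ce}$, so it is smooth there. Its tangent space is the sum of the tangent space of $\Lambda_M$ and a stable Lagrangian subspace of $N\oplus N^*$, where $N$ is the normal space. The weights on $N$ and $N^*$ have opposite signs. So this subspace is $N'\oplus N'^\perp$ for some $N'\subset N$, and it is transverse to the graph of $d|n|^2$. The dimension of $N'$ is the number of negative weights in $\cf k/\cf k^{\ce}\oplus(\cf u^-)^{\ce}$. It does not depend on the component. Thus the multiplicities of $\CC(\varphi)$ and $\CC(\varphi|_{\cB^M})$ at $(\f b,\ce)$ agree up to a sign that is the same for all components.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exh}}

Choose generic real elements $z_\pm$ in the $(\pm1)$-eigenspaces of $\check\theta$ on the center of $\cf l$. For small $\epsilon>0$, the element $z_++\epsilon z_-$ defines a parabolic subgroup $\check Q$ with Levi factor $\check L$. Take the positive system in \S\,\ref{ss:duality} to be that of a Borel subgroup of $\check Q$ containing $\check T$. Then $W_L$ is a standard parabolic subgroup. By (V1), restriction to the variety $\cB^L$ of Borel subgroups of $\check Q$ is $W_L$-equivariant.

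\emph{Step 1: a nonzero restriction.} The multiplicities of $\CC(\mathcal P)$ over $\check K\ce$ are nonnegative and not all zero. So their average over the component group of $\ce$ is nonzero. The invariants of that group in $H_{top}(\cB_{\ce})$ form the only copy of $\check\tau$ there. Hence the image of $\check{\mathcal U}$ contains this copy, and $\check{\mathcal U}$ contains an element whose Euler characteristic function is balanced.

Apply Lemma \ref{lem:restrict} twice. First use the $\check\theta$-stable parabolic defined by $z_+$. Then, inside its Levi factor, use the parabolic defined by $z_-$. We obtain a balanced function on $\cB^L$. Projecting to the $\check\tau_L$-isotypic component, we find a $\check\tau_L$-isotypic element of $\check{\mathcal U}$ whose function is not identically zero on $\cB^L$.

Each point of $\cB^L$ contains a $\check\theta$-stable Cartan subalgebra of $\cf l$. So the involution attached to its orbit preserves the roots of $\check L$. By (V2), there are a $\sigma_L$-isotypic functional $c\in\mathcal U$ and a parameter $p$ such that $c(X(p))\neq0$ and $\theta_p$ preserves the integral roots of $L$. By the last assertion of Proposition \ref{prop:rigid}, $\theta_p$ preserves all the roots of $L$.

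\emph{Step 2: the family $X(p)$ is induced.} Use $p$ to identify $T$ with a real Cartan subgroup. Then $L$ becomes a $\theta$-stable Levi subgroup defined over $\R$. Let $M$ be the centralizer of the split part of its center. It has the form $G^\nu$ with $\nu\in\f p_\R$.

Choose $\lambda\in X^*(T)$ that vanishes exactly on the coroots of $L$ and is positive on the other positive integral coroots. On the coroots of $M$, it agrees with $\frac12(\lambda+\theta\lambda)$. So the roots of $M$ whose coroots are negative on $\lambda$ span the nilradical $\f u$ of a $\theta$-stable parabolic $\f q=\f l\oplus\f u\subset\f m$.

Let $\mathcal G_L$ be the space of coherent families for $L_\R$, indexed so that $\Phi(\mu)$ has infinitesimal character $\mu-\rho(\f u)$. The formula
\[ (\mathcal R\Phi)(\mu)=\sum_i(-1)^{s-i}\Ind_M^G\LL_i\Phi(\mu) \]
defines a $W_L$-equivariant map $\mathcal R:\mathcal G_L\to\mathcal G$ \cite[Ch.~7]{V81}. For large $n$, the point $\mu_0+n\lambda$ is regular, lies in the same integral chamber as $\mu_0$, and is in the good range for $\f q$. At this point, induction in stages expresses the standard module $X(p)$ as the module induced from a standard module of $L_\R$ \cite[Ch.~XI]{KV}. Coherent families that agree at a regular point are equal. Hence $X(p)$ lies in the image of $\mathcal R$.

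\emph{Step 3: return to $\pi$.} By Lemma \ref{lem:once}, the $\sigma_L$-isotypic part of $\mathcal U$ is irreducible, and $c_\pi$ has nonzero projection to it. The elements of this part that vanish on the image of $\mathcal R$ form a $W_L$-submodule. It does not contain $c$, so it is zero. Therefore $c_\pi(\mathcal R\Phi)\neq0$ for some $\sigma_L$-isotypic $\Phi\in\mathcal G_L$.

Let $Z$ be an irreducible module for $L_\R$ with infinitesimal character $\gamma-\rho(\f u)$ whose annihilator is not maximal. Its coefficient functional $c_Z$ generates a module whose constituents have $a$-value at most that of the cell of $Z$ \cite{BV83}. This is less than $a(\sigma_L)$, so $c_Z(\Phi)=0$. Thus $\Phi(\gamma)$ is a combination of irreducible modules $Z$ for which $Z\otimes\C_{\rho(\f u)}$ is annihilated by $I(\OO_L)$.

Both inductions, from $L$ to $M$ and from $M$ to $G$, are birational, since their degrees multiply to one. By Proposition \ref{prop:coh}, only $\LL_s$ is nonzero on these modules $Z$. So $\pi$ occurs in $\Ind_M^G\LL_s(Z)$ for one of them. \qed

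\section{Quantization of nilpotent orbits}\label{sec:main}

\subsection{Nonvanishing criterion}

For a rigid reduction $(z,\f q)$, let $K_1$ be the fixed subgroup of $\theta$ in the simply connected cover of $[L,L]$. It is connected. Suppose that $\psi$ is an irreducible representation of $H$ with
\begin{equation}\label{eq:psi}
d\psi=\bigl(\tfrac12d\omega_{x''}-\rho(\f u)\bigr)\cdot\mathrm{Id}.
\end{equation}
Its pullback to $K_1^{x''}$ is a sum of admissible representations.

\begin{theorem}\label{thm:general}
Let $(x,\chi)$ be any admissible orbit datum for $G_\R$. Then $\M(x,\chi)\neq0$ if and only if there are a rigid reduction of $x$ and an irreducible representation $\psi$ of $H$ satisfying \eqref{eq:psi}, such that
\begin{enumerate}
\item $\chi|_R$ occurs in $j^*(\psi\otimes\det(\f u\cap\f k))$, and
\item the pullback of $\psi$ to $K_1^{x''}$ has a quantizable constituent.
\end{enumerate}
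Condition \textup{(2)} is automatic if no simple factor of $\OO_L$ is listed in \eqref{eq:six}.
\end{theorem}

\begin{proof}
Suppose that $\M(x,\chi)\neq0$. By Proposition \ref{prop:adj}, $\chi$ occurs in $\chi(x,\pi)$ for an irreducible $\pi$ annihilated by $I(\OO)$. By Theorem \ref{thm:exh} and additivity, it occurs in $\chi(x,\Ind_M^G\LL_sZ)$. Propositions \ref{prop:real} and \ref{prop:coh} then give, after conjugating the inducing data by $K$, a rigid reduction and a constituent $\psi$ of $\chi(x'',Z)$ that satisfies (1). The derived algebra acts on $Z$ through the quotient by its unipotent ideal, and the center of $\f l$ acts by $-\rho(\f u)$. This gives \eqref{eq:psi} and (2).

Conversely, assume (1) and (2). Choose an irreducible $([\f l,\f l],K_1)$-module $Z_1$, annihilated by the unipotent ideal, whose isotropy representation has a constituent in common with $\psi$. Let the center of $\f l$ act on $Z_1$ by $-\rho(\f u)$. By \eqref{eq:psi}, this action integrates to $(Z(L)\cap K)^\circ$. The kernel of the surjection
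\[ (Z(L)\cap K)^\circ\times K_1\longrightarrow K_L^\circ \]
acts on $Z_1$ by scalars. These are trivial, since the kernel acts trivially on $\psi$. So $Z_1$ is an $(\f l,K_L^\circ)$-module. Induce it to an $(\f l,K_L)$-module $Z$. By Frobenius reciprocity, $\psi$ occurs in $\chi(x'',Z)$.

Conjugate the inducing data by $K$ so that $\nu\in\f p_\R$. By Propositions \ref{prop:coh} and \ref{prop:real}, the module $\Ind_M^G\LL_sZ$ has infinitesimal character $\gamma(\OO)$, has associated variety in $\cl\OO$, and contains $\chi$ in its isotropy representation at $x$. By Lemma \ref{lem:max}, the datum $(x,\chi)$ is quantizable. Proposition \ref{prop:adj} gives $\M(x,\chi)\neq0$.

The last assertion follows from (U4) and Theorem \ref{thm:LY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eq:psi} says that $\psi\otimes\det(\f u\cap\f k)$ has differential $\frac12d\varpi$. So $\psi$ exists exactly when $\delta$ does, and then the representations $\psi\otimes\det(\f u\cap\f k)$ are the constituents of $\Ind_{H^\circ}^H\delta$. By Mackey's formula, $\chi|_R$ occurs in $j^*\Ind_{H^\circ}^H\delta$ exactly when \eqref{eq:crit} holds. Now apply Theorem \ref{thm:general} and Proposition \ref{prop:adj}.
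\end{proof}

\begin{remark}
By Frobenius reciprocity, quantizability depends only on the restriction of the datum to $K^\circ$. So Theorem \ref{thm:general} also decides the question for the other linear groups of Harish-Chandra class.
\end{remark}

\begin{remark}
Suppose that $\codim(\partial\OO_{\f p},\cl\OO_{\f p})\geq2$ and that the criterion holds. An irreducible submodule $\pi$ of $\M(x,\chi)$ has associated variety $\cl\OO_{\f p}$, by \cite{LeY} and Lemma \ref{lem:max}. The argument of Proposition \ref{prop:adj} shows that $\chi$ occurs in $\chi(x,\pi)$. By \cite{DM}, the module $\pi$ is unitary and has the $K$-types of $\Gamma(\OO_{\f p},E)$. Hence $\pi=\M(x,\chi)$, and Vogan's conjecture, as stated in \cite{LeY}, holds for this datum.
\end{remark}

\subsection{Examples}

\begin{example}
Let $G_\R=Sp(6,\R)$, and let $\OO$ have partition $(2,2,2)$. Then $L=GL_3$ and $\OO_L=0$. Take $x$ of signature $(2,1)$. Its orbit has boundary of codimension one, and $R=O(2)\times O(1)$. All four characters of $R$ are admissible. There are two kinds of rigid reduction.

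In the first, $M=L$ has real form $GL(3,\R)$. Then $H=O(3)$ and $\delta=1$, so \eqref{eq:crit} selects $1\boxtimes1$ and $\det\boxtimes\det$.

In the second, $M=G$ and $L$ has real form $U(2,1)$. Then $H=GL_2\times GL_1$. The weights of $\f u\cap\f k$ add up to $(1,1,-2)$, and those of $\f u\cap\f p$ to $(3,3,-2)$. So $\delta=(-1,-1,0)$, and \eqref{eq:crit} selects $\det\boxtimes1$.

Thus $\M(x,\chi)$ is nonzero for these three characters, and $\M(x,1\boxtimes\det)=0$. In particular, neither kind of induction can be omitted.
\end{example}

\begin{example}\label{ex:sl3}
Let $G_\R$ be the double cover of $SL(3,\R)$, and let $\OO$ be the minimal orbit. Then $K=SL_2$ and $R=\mathbb Z/4$. There is no $\theta$-stable maximal parabolic subalgebra. So every rigid reduction has $M=L$, with $H^\circ$ a maximal torus of $K$ and $\delta=1$. Condition \eqref{eq:crit} would allow only the two characters that are trivial on $-1$. However, three characters are quantizable \cite[Example 12.4]{V91}, \cite[\S\,1.3]{LoY}. So Theorem \ref{thm:main} fails for nonlinear groups.
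\end{example}

\subsection{Speculations}

\begin{enumerate}[1.]
\item We do not have a criterion for nonlinear groups. In Example \ref{ex:sl3} the variety $\Spec\C[\OO]$ has no leaves of codimension two. It seems possible that Theorem \ref{thm:exh} holds for all groups if one stops at orbits with this property instead of birationally rigid ones.
\item When the boundary has codimension one, we determine neither the composition series of $\M(x,\chi)$ nor the other components of its associated variety.
\item The vanishing of $\M(x,\chi)$ does not rule out a unitary representation with another annihilator. This already happens for the nontrivial local system on the principal orbit of $SL(2,\C)$. For such data, Vogan's conjecture requires other quantizations of $\OO$ or of its covers, and we do not settle it here.
\end{enumerate}

\end{document}
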